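\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\EE}{\mathbb E}
\newcommand{\tP}{\tilde P_S}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Gelfand-Pinsker Channel: An Elementary Proof of the
Strong Converse and the Sphere Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the strong converse of Tyagi and Narayan for the
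Gelfand-Pinsker channel. It rests on one lemma, in which a single-letter
inequality for soft decoders is carried to every block length by induction.
The single-letter inequality is the first-order optimality condition for a
concave maximization, and the weak law of large numbers completes the proof.
No image size characterization, change of measure or multiletter information
identity is needed. The same lemma also yields the sphere packing bound of
Tyagi and Narayan for the reliability function.
\end{abstract}

\section{Introduction}

The Gelfand-Pinsker channel is a discrete memoryless channel (DMC) governed by
a sequence of independent and identically distributed (i.i.d.) states. The
transmitter sees this whole sequence before choosing its codeword, while the
receiver sees none of it. Gelfand and Pinsker \cite{GP} found the capacity.
Tyagi and Narayan \cite{TN} proved the {\it strong converse}, which says that
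no fixed error probability below one permits a higher rate, and went on to a
sphere packing bound for the {\it reliability function}.

The proof in \cite{TN} relies on the image size characterization theorem of
\cite{CK}, and through it on the blowing-up lemma. Moulin \cite{Mou}
independently gave a strong converse along the lines of Wolfowitz. Oohama
\cite{Ooh} obtained an exponential strong converse by combining a recursive
method with an information spectrum form of the Csisz\'ar sum identity. The
simplest earlier route known to us is the general recipe of Tyagi and Watanabe
\cite{TW}, developed there for the Wyner-Ziv and wiretap problems among
others; see \cite{HWS} for a variant. In that recipe one conditions on correct
decoding and single-letterizes the resulting entropies and divergences, using
the sum identity and a time-sharing variable. One must then show that the
marginals and Markov conditions destroyed by the conditioning are restored in
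the limit.

The proof of the strong converse given here needs none of these steps, and
uses neither types nor a cardinality bound for the auxiliary random variable
(rv). The passage from one letter to $n$ letters consists of a single
observation: a decoder for $n$ letters, suitably averaged over the last $n-1$
outputs, is a soft decoder for the first output with a larger message set.
Information quantities enter only once, in a one-letter calculation. Besides
the capacity formula, the tools are Dini's theorem, the weak law of large
numbers and Jensen's inequality with its usual corollaries. Lemma \ref{l_key}
and the proof of Theorem \ref{t_SC} below make up the entire argument. So as
to recover both theorems of \cite{TN}, we then derive the sphere packing bound
from the same lemma.

\section{Preliminaries}

Let $W:\cX\times\cS\to\cY$ be a DMC whose input, state and output alphabets
are finite, and let the states be i.i.d.\ with probability mass function (pmf)
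$P_S$. Discarding null states, we take $P_S$ to be positive. Logarithms are
natural, and a superscript $n$ on a function denotes its product over $n$
letters, as in $W^n(\by\mid\bx,\bs)=\prod_t W(y_t\mid x_t,s_t)$.

An $(M,n)$-code with message set $\cM=\{1,\dots,M\}$ consists of an encoder
$f:\cM\times\cS^n\to\cX^n$ and a decoder $\phi:\cY^n\to\cM$. Given the message
and the states, it decodes correctly with probability
\[
c_W(m,\bs)=W^n(\phi^{-1}(m)\mid f(m,\bs),\bs).
\]
The maximum and the average over $m$ of $1-\sum_{\bs}P_S^n(\bs)c_W(m,\bs)$ are
denoted by $e(f,\phi)$ and $\bar e(f,\phi)$, respectively. Since
$\bar e\le e$, a converse for $\bar e$ implies one for $e$.

For a pmf $Q$ on $\cS\times\cX$ and a channel $V:\cX\times\cS\to\cY$, let
$\cP(Q,V)$ be the set of joint pmfs of finite-valued rvs $U,S,X,Y$ such that
$P_{SX}=Q$, $X$ is a function of $(U,S)$, and $Y$ has conditional pmf
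$V(\cdot\mid X,S)$ given $(U,S,X)$. Put
\[
C(Q,V)=\sup_{\cP(Q,V)}\big[I(U\wedge Y)-I(U\wedge S)\big].
\]
By \cite{GP}, the capacity of $W$ is $C=\sup\{C(Q,W):Q_S=P_S\}$, where $Q_S$
is the $\cS$-marginal of $Q$.

\begin{definition}\label{d_rel}
The {\it reliability function} $E(R)$ is the supremum of the numbers $E\ge0$
with the following property: for each $\delta>0$ and all large $n$, some
$(M,n)$-code has $\frac1n\log M>R-\delta$ and
$e(f,\phi)\le\exp[-n(E-\delta)]$.
\end{definition}

\begin{definition}
A {\it soft decoder} on $\cY^n$ is a finite family $h=(h_u)_{u\in\cU}$ of
nonnegative functions on $\cY^n$ with $\sum_u h_u(\by)\le1$ for every $\by$.
The index set $\cU$ may be of any finite size.
\end{definition}

For $p\ge1$ and a nonnegative function $g$ on $\cY^n$, define the power mean
and, when $n=1$, the geometric mean
\[
G_p\,g(\bx,\bs)=\Big(\sum_{\by}W^n(\by\mid\bx,\bs)\,g(\by)^{1/p}\Big)^p,
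\qquad
G g(x,s)=\prod_y g(y)^{W(y\mid x,s)},
\]
with $0^0=1$. Both are continuous and homogeneous of degree one in $g$. For
$n=1$, it is classical that $G_p\,g$ decreases to $Gg$ as $p\to\infty$. Also,
$Gg\le\max_y g(y)$, so every soft decoder on $\cY$ satisfies
\begin{equation}\label{e_mass}
\sum_u\max_x Gh_u(x,s)\le\sum_{u,y}h_u(y)\le|\cY|,\qquad s\in\cS.
\end{equation}

\begin{definition}
A weight $w:\cX\times\cS\to[0,\infty)$ is {\it admissible} for $W$ if every
soft decoder $h$ on $\cY$ satisfies
\begin{equation}\label{e_adm}
\sum_{u,s}\max_x\, w(x,s)\,Gh_u(x,s)\le1.
\end{equation}
\end{definition}

\section{Statement of Results}

For a DMC without states, Arimoto \cite{Ari} obtained the strong converse from
a bound that involves a power of the success probability and is multiplicative
over letters. The next lemma is a bound of this kind for noncausal state
information. Replacing decoding sets by functions, and entropy inequalities by
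inequalities for geometric means, follows \cite{LCCV,LHV}. There is an
obstacle to this: the geometric mean of an indicator is usually zero. It is
overcome in \cite{LHV} by reverse hypercontractivity on $n$ letters. We
instead replace $G$ by $G_p$ on one letter, where continuity suffices, and
only then pass to $n$ letters. Doing so one coordinate at a time is the
customary way to prove norm inequalities on product spaces (see, for instance,
\cite{Bec}).

\begin{lemma}\label{l_key}
Let $w$ be admissible for $W$, and let $\eta>0$. There exists
$p=p(W,w,\eta)\ge1$ such that, for all $n$ and all $(M,n)$-codes,
\[
\sum_{m,\bs}w^n(f(m,\bs),\bs)\,c_W(m,\bs)^p\le\exp(n\eta).
\]
\end{lemma}

Two choices of the weight give the two theorems of \cite{TN}.

\begin{theorem}[Strong Converse]\label{t_SC}
Let $0<\epsilon<1$. Every sequence of $(M_n,n)$-codes $(f_n,\phi_n)$ with
$\bar e(f_n,\phi_n)\le\epsilon$ satisfies
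\[
\limsup_n\frac1n\log M_n\le C.
\]
\end{theorem}

\begin{theorem}[Sphere Packing Bound]\label{t_SP}
For $R>0$, let $\cV(R,Q)=\{V:C(Q,V)<R\}$. Then
\[
E(R)\le E_{SP}(R):=\inf_{\tP}\ \sup_{Q:\,Q_S=\tP}\ \inf_{V\in\cV(R,Q)}
\big[D(\tP\|P_S)+D(V\|W\mid Q)\big].
\]
\end{theorem}

\begin{remark}
The weights come from two familiar ideas. A soft decoder plays the part of the
backward channel in the Blahut-Arimoto form of the capacity, which was
developed for this model in \cite{HE,DYW}. The optimality condition
\eqref{e_kt} below is that of a log-optimal portfolio \cite[Ch.~16]{CT}. The
parameter $p$ corresponds to the multiplier of the divergence penalty in
\cite{Ooh,TW}. The change of channel by which Theorem \ref{t_SP} follows from
a strong converse is the standard one, as in \cite{CK,TN}.
\end{remark}

\begin{remark}
The Chernoff bound, applied to the first term on the right side of
\eqref{e_final} below, shows that $1-\bar e$ decays exponentially at every
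rate above $C$. This recovers the exponential strong converse of \cite{Ooh},
though not the explicit exponent given there.
\end{remark}

\section{Proofs of Results}

\begin{proof}[Proof of Lemma \ref{l_key}]
Put $v=\exp(-\eta)\,w$. We find $p$ such that, for all $n$ and all soft
decoders $h$ on $\cY^n$,
\begin{equation}\label{e_ind}
\sum_{u,\bs}\max_{\bx}\,v^n(\bx,\bs)\,G_p\,h_u(\bx,\bs)\le1 .
\end{equation}
The lemma follows on taking $h_m$ to be the indicator of $\phi^{-1}(m)$, since
then $G_p\,h_m(f(m,\bs),\bs)=c_W(m,\bs)^p$.

Let $n=1$. By Dini's theorem, continuous functions on a compact set that
decrease to a continuous limit converge uniformly. Thus $G_p\,g\to Gg$
uniformly over pmfs $g$ on $\cY$. By homogeneity, for each $\gamma>0$ there
exists $p$ with
\[
G_p\,g(x,s)\le Gg(x,s)+\gamma\sum_y g(y)
\qquad\text{for all } g\ge0,\ x\in\cX,\ s\in\cS.
\]
By \eqref{e_mass} and \eqref{e_adm}, the left side of \eqref{e_ind} is then at
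most $\exp(-\eta)\big(1+\gamma|\cY|\sum_s\max_x w(x,s)\big)$. Fix $\gamma$ so
small that this is at most $1$, and fix the corresponding $p$.

Now let $n\ge2$ and assume \eqref{e_ind} for $n-1$. Write $\bx=(x,\bx')$ and
$\bs=(s,\bs')$, separating the first letter. Given a soft decoder $h$ on
$\cY^n$, define
\[
k_{u,\bs'}(y)=\max_{\bx'}\,v^{n-1}(\bx',\bs')\,
G_p[h_u(y,\cdot)](\bx',\bs'),\qquad y\in\cY.
\]
For each $y$, the functions $h_u(y,\cdot)$ form a soft decoder on $\cY^{n-1}$,
so the induction hypothesis gives $\sum_{u,\bs'}k_{u,\bs'}(y)\le1$. In other
words, {\it $k$ is a soft decoder on $\cY$, indexed by the pairs $(u,\bs')$}.
Summing over the first output last, we have
\[
v^{n-1}(\bx',\bs')\,G_p\,h_u(\bx,\bs)
=\Big(\sum_yW(y\mid x,s)
\big\{v^{n-1}(\bx',\bs')\,G_p[h_u(y,\cdot)](\bx',\bs')\big\}^{1/p}\Big)^p
\le G_p\,k_{u,\bs'}(x,s).
\]
Hence the left side of \eqref{e_ind} is at most
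$\sum_{(u,\bs'),s}\max_x v(x,s)\,G_p\,k_{u,\bs'}(x,s)$, which is at most $1$
by the case $n=1$ applied to $k$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{t_SC}]
For a soft decoder $h$ on $\cY$, and for a nonnegative function $z$ on $\cS$,
set
\[
z_h(s)=\sum_u\max_x Gh_u(x,s),\qquad F(z)=\sum_sP_S(s)\log z(s).
\]
We first show that $F(z_h)\le C$. We may assume that $z_h$ is positive, as
otherwise $F(z_h)=-\infty$. Let $\xi(u,s)$ be an input that maximizes
$Gh_u(\cdot,s)$. Draw $S$ from $P_S$, draw $U$ from
\[
P_{U\mid S}(u\mid s)=Gh_u(\xi(u,s),s)/z_h(s),
\]
and send $X=\xi(U,S)$ over $W$ to get $Y$. With probability one,
$\log z_h(S)=\log Gh_U(X,S)-\log P_{U\mid S}(U\mid S)$. Taking expectations,
\begin{equation}\label{e_one}
F(z_h)=\EE\log h_U(Y)+H(U\mid S)\le-H(U\mid Y)+H(U\mid S)
=I(U\wedge Y)-I(U\wedge S)\le C,
\end{equation}
where the first inequality is the log-sum inequality together with
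$\sum_uh_u(y)\le1$.

Next, consider the set $\cK$ of all the vectors $z_h$. It is bounded by
\eqref{e_mass}, and it contains the all-ones vector (take the single function
$1$). It is convex: for $0\le\lambda\le1$, listing the functions $\lambda h_u$
and $(1-\lambda)h'_{u'}$ side by side gives a soft decoder with vector
$\lambda z_h+(1-\lambda)z_{h'}$. Let $z^*$ maximize the continuous function
$\exp F$ over the closure of $\cK$. Then $0\le F(z^*)\le C$, and in particular
$z^*$ is positive. The derivative of $F$ at $z^*$ in the direction $z_h-z^*$
cannot be positive, that is,
\begin{equation}\label{e_kt}
\sum_sP_S(s)\,\frac{z_h(s)}{z^*(s)}\le1\qquad\text{for every } h.
\end{equation}
This says exactly that the weight $w(x,s)=P_S(s)/z^*(s)$ is admissible.

Finally, fix $\eta>0$ and let
$T_n=\{\bs:\sum_t\log z^*(s_t)\le n(C+\eta)\}$. Since
$\EE\log z^*(S)\le C$, the weak law of large numbers gives $P_S^n(T_n^c)\to0$.
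Keeping only the terms with $\bs\in T_n$ in Lemma \ref{l_key}, we get
\[
\frac1{M_n}\sum_m\sum_{\bs\in T_n}P_S^n(\bs)\,c_W(m,\bs)^p
\le\frac{\exp[n(C+2\eta)]}{M_n},
\]
and so, by Jensen's inequality,
\begin{equation}\label{e_final}
1-\bar e(f_n,\phi_n)\le P_S^n(T_n^c)
+\left(\frac{\exp[n(C+2\eta)]}{M_n}\right)^{1/p}.
\end{equation}
For all large $n$, the last term must therefore be at least $(1-\epsilon)/2$.
As $p$ does not depend on $n$, it follows that
$\limsup_n\frac1n\log M_n\le C+2\eta$. Since $\eta>0$ was arbitrary, the
theorem is proved.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem \ref{t_SP}]
We begin with a weight suited to a prescribed joint pmf of state and input.
For all $Q$, $V$ and $\eta>0$, we claim that some positive weight $w$,
admissible for $V$, satisfies
\begin{equation}\label{e_w}
\sum_{s,x}Q(s,x)\log w(x,s)\ge-H(Q_S)-C(Q,V)-\eta .
\end{equation}
To see this, let $G$ refer to the channel $V$. For a soft decoder $h$ on $\cY$
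and any map $\xi:\cU\times\cS\to\cX$, set
\[
z_{h,\xi}(s,x)=\sum_{u:\,\xi(u,s)=x}Gh_u(x,s).
\]
These vectors form a bounded convex set, for the same reasons as before. The
set contains a positive vector: take $\cU=\cX$, $h_u=1/|\cX|$ and
$\xi(u,s)=u$. Suppose that $z=z_{h,\xi}$ is positive on the support of $Q$.
Draw $(S,X)$ from $Q$, draw $U$ from
\[
P_{U\mid SX}(u\mid s,x)=\mathbf 1(\xi(u,s)=x)\,Gh_u(x,s)/z(s,x),
\]
and draw $Y$ from $V(\cdot\mid X,S)$. Then $X=\xi(U,S)$, so the joint pmf lies
in $\cP(Q,V)$ and $H(U\mid S,X)=H(U\mid S)-H(X\mid S)$. As in \eqref{e_one},
\[
\EE\log z(S,X)=\EE\log h_U(Y)+H(U\mid S,X)\le C(Q,V)-H(X\mid S).
\]
Let $z^*$ maximize $\EE\log z(S,X)$ over the closure of the set. It is
positive on the support of $Q$ and obeys the same bound. Put
$w_0(x,s)=Q(s,x)/z^*(s,x)$ on that support and $w_0=0$ elsewhere. Then $w_0$
satisfies \eqref{e_w} with $\eta=0$. As in \eqref{e_kt},
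$\sum_{s,x}w_0(x,s)z_{h,\xi}(s,x)\le1$ for all $h$ and $\xi$. Choosing
$\xi(u,s)$ to maximize $w_0(\cdot,s)\,Gh_u(\cdot,s)$ shows that $w_0$ is
admissible. The constant weight $1/(|\cS||\cY|)$ is admissible by
\eqref{e_mass}, and \eqref{e_adm} is preserved by convex combinations. Hence
\[
w=\exp(-\eta)\,w_0+\frac{1-\exp(-\eta)}{|\cS||\cY|}
\]
proves the claim.

Now consider any sequence of $(M_n,n)$-codes with
$\liminf_n\frac1n\log M_n\ge R$. It suffices to show that
\begin{equation}\label{e_goal}
\liminf_n-\frac1n\log\bar e(f_n,\phi_n)\le E_{SP}(R),
\end{equation}
since the theorem then follows by letting $\delta$ tend slowly to $0$ with $n$
in Definition \ref{d_rel}.

Fix $\tP$, and choose types $P_n$ of sequences in $\cS^n$ with $P_n\to\tP$.
There are $\exp[nH(\tP)+o(n)]$ sequences of type $P_n$, each of probability
$\exp[-nH(\tP)-nD(\tP\|P_S)+o(n)]$ (see \cite{CK}). Sort the pairs $(m,\bs)$
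with $\bs$ of type $P_n$ by the joint type of $(\bs,f_n(m,\bs))$. Let $B_n$ be
a largest class, and let $Q_n$ be its joint type. The number of classes is
polynomial in $n$, so
\begin{equation}\label{e_B}
|B_n|\ge M_n\exp[nH(\tP)-o(n)].
\end{equation}
Pass to a subsequence along which $Q_n$ converges to some $Q$. Then
$Q_S=\tP$.

Take any $V\in\cV(R,Q)$ with $D(V\|W\mid Q)<\infty$. Redefining $V$ to equal
$W$ off the support of $Q$ changes neither $C(Q,V)$ nor $D(V\|W\mid Q)$, and
ensures that $D(V\|W\mid Q_n)\to D(V\|W\mid Q)$. Choose $\eta>0$ with
$C(Q,V)+2\eta<R$, and take $w$ as in the claim. Since $w$ is positive and
$Q_n\to Q$, \eqref{e_w} gives
\[
w^n(f_n(m,\bs),\bs)\ge\exp\big[-n\big(H(\tP)+C(Q,V)+\eta\big)-o(n)\big],
\qquad(m,\bs)\in B_n.
\]
Lemma \ref{l_key} for the channel $V$, together with \eqref{e_B}, now yields
\[
\frac1{|B_n|}\sum_{(m,\bs)\in B_n}c_V(m,\bs)^p
\le\exp\big[-n\big(R-C(Q,V)-2\eta\big)+o(n)\big]\longrightarrow0 .
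\]

Let $(m,\bs)$ be uniform on $B_n$, and let $\alpha_n$ and $\beta_n$ be the
probabilities of the event $\phi_n(\by)\ne m$ over the channels $V$ and $W$,
respectively. By the last display and Jensen's inequality, $\alpha_n\to1$. The
divergence between the two joint pmfs of $(m,\bs,\by)$ is
$nD(V\|W\mid Q_n)$. The log-sum inequality, applied to the error event and its
complement, gives
\[
nD(V\|W\mid Q_n)\ge\alpha_n\log\frac1{\beta_n}-\log2,
\]
so that $\beta_n\ge\exp[-nD(V\|W\mid Q)-o(n)]$. Using \eqref{e_B} once more,
\[
\bar e(f_n,\phi_n)
\ge\frac1{M_n}\sum_{(m,\bs)\in B_n}P_S^n(\bs)\big(1-c_W(m,\bs)\big)
\ge\beta_n\exp[-nD(\tP\|P_S)-o(n)].
\]
Thus the left side of \eqref{e_goal} is at most
$D(\tP\|P_S)+D(V\|W\mid Q)$, a bound that also holds trivially when
$D(V\|W\mid Q)=\infty$. Since $Q$ was chosen before $V$, we may take the
infimum over $V\in\cV(R,Q)$. Bounding the result by its supremum over $Q$ with
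$Q_S=\tP$, and then taking the infimum over $\tP$, gives \eqref{e_goal}.
\end{proof}

\end{document}
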